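\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{{\it Q.E.D.}}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\nn}{\mathsf N}
\newcommand{\jj}{\mathsf j}

\begin{document}

\title[A discrete Kaluza-Klein tower]{Optimal decay and a discrete Kaluza-Klein tower near a De Sitter brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational fluctuations near a De Sitter brane in an Anti-de Sitter bulk are known to approach a massless graviton. We show that the optimal rate in the energy space is $e^{-\tau}$. For data that are regular across the horizon we obtain the complete asymptotic expansion, uniformly up to the horizon and without loss of derivatives. Its exponents are given by resonances, which are all real and simple. The optimal rate on the brane is then $e^{-s_1\tau}$, where $s_1\in]5/2,3[$ is the first root of an explicit equation. For localized data the expansion converges at each spatial frequency, so that a discrete tower replaces the Kaluza-Klein continuum. The expansions extend to massive fields with a generic Robin coupling.
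\end{abstract}

\maketitle

\section{Introduction}

We study the equation $\square u+M^2u=0$, $M\geq0$, in the Poincar\'e patch of $AdS^5$, whose metric is $z^{-2}(dt^2-d\mathbf x^2-dz^2)$. Given $\alpha\in]-1,0[$, the field lives in
$$
\mathcal M:=\{(t,\mathbf x,z);\ t<0,\ \mathbf x\in\RR^3,\ \alpha t<z<-t\}.
$$
This region is bounded by the De Sitter brane $\mathcal B=\{z=\alpha t>0\}$, which carries a Robin condition, and by the horizon $\mathcal N=\{z=-t>0\}$. We write $\Mb:=\mathcal M\cup\mathcal B\cup\mathcal N$. With $t=-e^{-\tau}\coth\rho$, $z=e^{-\tau}/\sinh\rho$ and $\cosh\rho_0=-1/\alpha$, the problem reads
\begin{equation}\label{eq}
\Big[\partial_\tau^2+3\partial_\tau-e^{-2\tau}\Delta_{\mathbf x}-\frac1{\sinh^2\rho}\partial_\rho\big(\sinh^4\rho\,\partial_\rho\big)+M^2\sinh^2\rho\Big]u=0,\quad 0<\rho<\rho_0,
\end{equation}
\begin{equation}\label{cl}
\partial_\rho u+cu=0\ \text{ at }\rho=\rho_0,\qquad c\in\RR.
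\end{equation}
The gravitational waves correspond to $M=c=0$. The energy space is $X^1\times X^0$, where $X^0=L^2(\sinh^2\rho\,d\rho\,d\mathbf x)$ and $X^1=\{u;\ u,\nabla_{\mathbf x}u,\sinh\rho\,\partial_\rho u\in X^0\}$.

Bachelot \cite{B} solved this problem for data $(u_0,u_1)\in X^1\times X^0$ given at $\tau=\tau_*$. He wrote the solution as a Kaluza-Klein tower, made of finitely many bound states and a continuum of masses $m>3/2$ \cite[Theorem 4.4]{B}. For $M=c=0$ the only bound state is the massless graviton $u_\varphi=\varphi(\tau,\mathbf x)$, the mean value of $u$ for the measure $\sinh^2\rho\,d\rho$. His stability theorem \cite[Theorem 5.2]{B} states that
\begin{equation}\label{old}
\|(u-u_\varphi)(\tau)\|_{X^1}+\|\partial_\tau u(\tau)\|_{X^0}\longrightarrow0,\qquad\tau\to+\infty.
\end{equation}
A rate is given there only for the combination $(\partial_\tau+\frac32)(u-u_\varphi)$, and the norms degenerate on $\mathcal N$.

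Our purpose is to find the exact behaviour. We show that (\ref{old}) is $o(e^{-\tau})$ and that this is optimal in the energy space (Theorem \ref{finite}). Much more is true for solutions that are regular across $\mathcal N$. For every $\alpha$, as $t\to0^-$ and uniformly in $\Mb$,
\begin{equation}\label{intro}
u\sim\sum_{n,j\geq0}\frac{e^{-(s_n+2j)\tau}}{4^j\,j!\,(s_n-\frac12)_j}\,w_n(\rho)\,\Delta^j\psi_n(\mathbf x),
\qquad s_0=0,\quad n+\tfrac32<s_n<n+2\ \ (n\geq1).
\end{equation}
Here $(\cdot)_j$ is the Pochhammer symbol, the $w_n$ are explicit, and the $s_n$, $n\geq1$, are all the complex zeros of $s\mapsto P^{s-3/2}_{1/2}(-1/\alpha)$. For data of class $H^N$ the expansion holds up to $o(|t|^{N+1})$, with $\psi_n\in H^{N+1-s_n}$, and neither exponent can be improved (Theorems \ref{main} and \ref{grav}). For localized data the $\psi_n$ are explicit and the series converges at each spatial frequency (Theorem \ref{tower}). In particular a generic localized fluctuation differs from its graviton on the brane by exactly $e^{-s_1\tau}$, with
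$$
\tfrac52<s_1<3,\qquad 3-s_1\sim\alpha^2\ \text{ as }\alpha\to0 .
$$

The next section contains an estimate for the high frequencies, and the third part locates the resonances. The tower is constructed in the fourth part, for $M=c=0$ and for generic $(M,c)$. For the remaining values of $(M,c)$ we prove only a weaker expansion, with logarithms. The Dirichlet condition is not considered. The last part deals with the gravitational waves, and includes the exact law of the energy blow-up found in \cite{B}.

Let us indicate the related literature. The graviton and the mass gap go back to \cite{GS,LMW}. The poles of the Green function were examined in \cite{HTS}. Langlois and Sasaki \cite{LS} derived the resonance equation and studied it numerically and in the limits $\alpha\to0$ and $\alpha\to-1$. Cardoso {\it et al.} \cite{C} noted its factorization in the massless case and argued, with numerical support, that the resonances govern the late times. These works contain no remainder estimate, and we know of no proof of (\ref{intro}), nor of the reality of all the $s_n$. Zeros of Legendre functions with respect to the order are studied for integer degree in \cite{vD}. The Minkowski brane is treated in \cite{RS}, and the expansions on De Sitter-like spaces without boundary in \cite{V1}.

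Several of our tools are borrowed. That regularity across a horizon reveals the resonances is the principle of Vasy \cite{V2} and Warnick \cite{W}. Compact perturbations of a semigroup in similarity variables are used as in Donninger \cite{D}. The splitting at $|\xi||t|\approx1$ is usual on De Sitter space, see {\it e.g.} \cite{Ci}. Convergent mode expansions were obtained for other models in \cite{Be,HX}; our proof uses Bari's argument on quadratically close systems.

\section{Propagator up to the Horizon}

Define $y\geq y_0$ by $\coth y=\cosh\rho$, $\tanh y_0=-\alpha$, and put
$$
\eta:=e^{-2y_0}=\frac{1+\alpha}{1-\alpha},\quad \nu:=\sqrt{M^2+4}-\frac12,\quad A:=\nu(\nu+1),\quad h:=\frac c{\sinh y_0}-\frac32\coth y_0 .
$$
Let $v:=(z/\sinh y_0)^{-3/2}u$, let $\hat v$ be its Fourier transform in $\mathbf x$, and let $k:=|\xi|$. Then (\ref{eq}), (\ref{cl}) become
\begin{equation}\label{ty}
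\hat v_{\tau\tau}-\hat v_{yy}+\Big(k^2e^{-2\tau}+\frac A{\sinh^2y}\Big)\hat v=0,\qquad \hat v_y=h\hat v\ \text{ at }y=y_0 .
\end{equation}
We use two systems of coordinates that cross $\mathcal N$. The first is the rest frame of the brane, $T:=(t-\alpha z)/\sqrt{1-\alpha^2}$, $Z:=(z-\alpha t)/\sqrt{1-\alpha^2}$. For $T<0\leq Z$ we have $z\geq|T|\sinh y_0$ and
\begin{equation}\label{TZ}
\hat v_{TT}-\hat v_{ZZ}+(k^2+Az^{-2})\hat v=0,\qquad \hat v_Z=h|T|^{-1}\hat v\ \text{ at }Z=0 .
\end{equation}
The second is made from the null coordinates:
$$
r:=-T+Z=e^{-\tau+y-y_0},\quad p:=-T-Z,\quad \sigma:=-\log r,\quad \theta:=p/r=e^{-2(y-y_0)} .
$$
Thus $\Mb=\{0\leq\theta\leq1,\ r>0\}$, the horizon is $\theta=0$, the brane is $\theta=1$, and $rp=t^2-z^2=e^{-2\tau}$. On $\Mb$ we have $r\asymp|t|\asymp z$. The problem becomes
$$
\partial_\theta(\partial_\sigma+\theta\partial_\theta)\hat v=\Big(V+\frac{k^2}4e^{-2\sigma}\Big)\hat v,\qquad V(\theta):=\frac{A\eta}{(1-\eta\theta)^2},
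$$
with $(\partial_\sigma+2\partial_\theta+h)\hat v=0$ at $\theta=1$. Integrating from $\theta$ to $1$, we obtain the equivalent evolution equation
\begin{equation}\label{ev}
\partial_\sigma\hat v=(G+D(\sigma))\hat v,\qquad G:=-\theta\partial_\theta+K,\qquad D(\sigma):=-\frac{k^2}4e^{-2\sigma}J,
\end{equation}
$$
Jf(\theta):=\int_\theta^1f,\qquad Kf:=-f'(1)-hf(1)-J(Vf).
$$

We call $u$ a {\it smooth solution} if $v$ solves the problem for $-1\leq T<0$, $Z\geq0$, is $C^\infty$ with values in every $H^q(\RR^3)$, and has bounded support in $Z$. For an integer $N\geq1$, the space $\mathcal S^N$ is the completion of the smooth solutions for the norm
$$
\|u\|_N^2:=\sum_{|\gamma|\leq N}\int_0^\infty\|\partial_{T,Z}^\gamma v(-1,Z)\|^2_{H^{N-|\gamma|}(\RR^3)}dZ .
$$
By the usual energy estimates on compact time intervals, its elements are solutions of class $H^N$.

We say that $u$ is {\it localized} if its data at $\tau=\tau_*$ belong to $C_0^\infty(\RR^3\times]0,\rho_0[)$. As in \cite[Section 5]{B}, we continue such a solution through $\mathcal N$ by completing the data with zero on a space-like hypersurface that crosses $\mathcal N$. The result is a smooth solution, defined for $z\geq\alpha t$, $t<0$.

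\begin{Proposition}\label{high}
Fix $N\geq1$ and $k_0\in]0,1]$. Put $\beta:=N-\frac12$, $\omega:=\max(k,k_0)$, $\ell:=k_0/\omega$, and for a smooth solution of (\ref{TZ}) with bounded support in $Z$,
$$
\nn(T)^2:=\sum_{|\gamma|\leq N}\omega^{2(N-|\gamma|)}\|\partial_{T,Z}^\gamma\hat v(T)\|^2_{L^2(0,\infty)},\qquad\nn:=\nn(-1).
$$
Then for $-1\leq T\leq-\ell/2$, with constants independent of $k$,
\begin{equation}\label{h1}
\nn(T)\asymp\nn,\qquad|\partial_{T,Z}^\gamma\hat v|\leq C\ell^{\beta-|\gamma|}\nn\quad(|\gamma|\leq N-1),
\end{equation}
and moreover
\begin{equation}\label{h2}
\|\hat v|_{r=\ell}\|_{H^N(0<\theta<1)}\leq C\ell^\beta\nn .
\end{equation}
\end{Proposition}

Note that $\ell\asymp\langle\xi\rangle^{-1}$ and $\int\nn^2d\xi\asymp\|u\|_N^2$.

\begin{proof}
Let $Q:=Az^{-2}+k^2-\omega^2$. We have $|\partial^\gamma Q|\leq C|T|^{-2-|\gamma|}$ and $\omega|T|\geq k_0/2$. The functions $v_j:=\omega^{N-1-j}\partial_T^j\hat v$, $0\leq j\leq N-1$, satisfy
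$$
|(\partial_T^2-\partial_Z^2+\omega^2)v_j|\leq CT^{-2}\sum_{i\leq j}|v_i|,\qquad \partial_Zv_j=\sum_{i\leq j}b_{ji}v_i\ \text{ at }Z=0,
$$
where $b_{ji}:=\binom ji\omega^{i-j}\partial_T^{j-i}(h/|T|)$. These coefficients obey $|b_{ji}|\leq C/|T|$, $|b_{ji}'|\leq CT^{-2}$, and $\omega|b_{ji}|\leq CT^{-2}$ when $i<j$. Put
$$
e:=\sum_j\|\partial_Tv_j\|^2+\|\partial_Zv_j\|^2+\omega^2\|v_j\|^2,\qquad
B:=\Big(\sum_jb_{jj}|v_j|^2+2\Re\sum_{i<j}b_{ji}v_i\bar v_j\Big)\Big|_{Z=0}.
$$
The boundary term in $e'$ is $-2\Re\sum b_{ji}v_i\partial_T\bar v_j$. Since $\partial_Tv_i=\omega v_{i+1}$ for $i<N-1$, it equals $-B'+O(T^{-2}\sum|v_j(0)|^2)$. The trace inequality $|v_j(0)|^2\leq2\|v_j\|\|\partial_Zv_j\|\leq e/\omega$ now gives
$$
|(e+B)'|\leq\frac{Ce}{\omega T^2},\qquad|B|\leq\frac e2+\frac\Lambda{T^2}\sum_j\|v_j\|^2
$$
for some constant $\Lambda$. Hence $\tilde e:=e+B+\Lambda T^{-2}\sum\|v_j\|^2$ satisfies $\tilde e\asymp e$ and $|\tilde e'|\leq C\tilde e/(\omega T^2)$. As $\int_{-1}^{-\ell/2}dT/(\omega T^2)\leq2/k_0$, we get $e(T)\asymp e(-1)$. Replacing $\partial_Z^2$ repeatedly by $\partial_T^2+\omega^2+Q$ shows that $e\asymp\nn(T)^2$. The pointwise bound in (\ref{h1}) follows from the inequality $\sup|f|^2\leq2\|f\|\|f'\|$.

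In (\ref{h2}) only the derivative of order $N$ remains to be estimated. For $-\ell\leq T\leq-\ell/2$ we have
$$
4\partial_r\partial_p^N\hat v=-\partial_p^{N-1}\big((k^2+Az^{-2})\hat v\big)=O(\ell^{-3/2}\nn).
$$
Integrating in $r$ from $T=-\ell$ to $r=\ell$ yields $\|\partial_p^N\hat v|_{r=\ell}\|_{L^2(0<p<\ell)}\leq C\nn$, which is the required bound.
\end{proof}

\section{Resonances}

Let $\mathbf F(a,b;c';x)=F(a,b;c';x)/\Gamma(c')$ be the regularized hypergeometric function \cite{nist}, and
$$
F_\mu(\theta):=\mathbf F\Big(-\nu,\nu+1;1+\mu;\frac{\eta\theta}{\eta\theta-1}\Big),\qquad f_\mu(y):=\theta^{\mu/2}F_\mu(\theta)=e^{\mu y_0}P_\nu^{-\mu}(\coth y).
$$
The function $F_\mu$ is entire in $\mu$ and holomorphic for $|\theta|<1/\eta$. Legendre's equation takes the two equivalent forms
\begin{equation}\label{ode}
\theta F_\mu''+(1+\mu)F_\mu'=VF_\mu,\qquad f_\mu''=(\mu^2+A\sinh^{-2}y)f_\mu .
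\end{equation}
The {\it resonances} are the zeros of
$$
W(\mu):=2F_\mu'(1)+(\mu+h)F_\mu(1)=hf_\mu(y_0)-f_\mu'(y_0).
$$
We call $(M,c)$ {\it nondegenerate} if $\nu\notin\ZZ$, the zeros of $W$ are simple, and none of them is an integer or has real part in $\{-\frac12,-\frac32,\dots\}$. We denote by $\mathcal H$ the Hardy space of the disc $|\theta|<e^{y_0}$, with orthonormal basis $e_n:=(e^{-y_0}\theta)^n$, $n\geq0$.

\begin{Lemma}\label{spec}
(i) For $N\geq1$, $G$ generates a $C_0$ semigroup on $C^N[0,1]$. Its spectrum in $\Re\mu>-N$ consists of resonances, which are isolated eigenvalues of finite multiplicity. If $b<N$ and no eigenvalue has real part $-b$, the Riesz projection $\Pi$ onto those in $\Re\mu>-b$ has finite rank, and for some $\delta>0$ and all $\sigma\geq0$,
\begin{equation}\label{dich}
\|e^{\sigma G}(1-\Pi)\|\leq Ce^{-(b+\delta)\sigma},\qquad\|e^{-\sigma G}\Pi\|\leq Ce^{(b-\delta)\sigma}.
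\end{equation}

(ii) If $(M,c)$ is nondegenerate, each resonance with $\Re\mu>-N$ is an algebraically simple eigenvalue, with eigenfunction $F_\mu$, and $F_\mu(1)\neq0$.

(iii) In that case the resonances, ordered by decreasing real part, form a sequence $(\mu_n)_{n\geq0}$ with $|\mu_n+n|<1/4$ for large $n$. There are nonzero multiples $b_n$ of $F_{\mu_n}$ such that $\sum\|b_n-e_n\|_{\mathcal H}^2<\infty$.
\end{Lemma}

\begin{proof}
The operator $-\theta\partial_\theta$ generates the dilations $f\mapsto f(e^{-\sigma}\cdot)$. They have norm $O(e^{-N\sigma})$ on the functions vanishing to order $N$ at $0$, so their essential growth bound is at most $-N$. The operator $K$ is compact. We use two standard facts \cite[IV.2 and V.3]{EN}. A compact perturbation preserves the essential growth bound. To the right of this bound, each closed half-plane contains finitely many spectral values, all of finite multiplicity, and the spectral decomposition (\ref{dich}) holds.

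The equation $GF=\mu F$ is equivalent to (\ref{ode}) together with $2F'(1)+(\mu+h)F(1)=0$. The exponents of (\ref{ode}) at $\theta=0$ are $0$ and $-\mu$. Let $\Re\mu>-N$. If $F_\mu\equiv0$, then $W(\mu)=0$; this happens only if $\mu=-n$ with $n\in\NN$ and $(-\nu)_n(\nu+1)_n=0$, hence never when $\nu\notin\ZZ$. Otherwise a second solution contains $\theta^{-\mu}$, or $\theta^n\log\theta$ if $\mu=-n$, $n\in\NN$, and is not $C^N$. So $F_\mu$ spans the $C^N$ solutions, and $\mu$ is an eigenvalue if and only if $W(\mu)=0$. This proves (i).

If $(G-\mu)F^1=F_\mu$, then $F^1-\partial_\mu F_\mu$ is a $C^N$ solution of (\ref{ode}), hence a multiple of $F_\mu$, and the equation at $\theta=1$ gives $W'(\mu)=0$. If $W(\mu)=F_\mu(1)=0$, then $F_\mu'(1)=0$ and $F_\mu\equiv0$. This proves (ii). The same arguments apply on $\mathcal H$, for all $\mu$.

On $\mathcal H$ we have $\theta\partial_\theta e_n=ne_n$ and $\|Je_n\|=O(1/n)$, so $K$ is Hilbert-Schmidt. When $|\mu|\to\infty$ at distance at least $1/4$ from $-\NN$, the operators $(\mu+\theta\partial_\theta)^{-1}$ are bounded and tend strongly to zero. Hence $\|(\mu+\theta\partial_\theta)^{-1}K\|\to0$. The ranks of the Riesz projections are therefore constant along $-\theta\partial_\theta+\epsilon K$, $0\leq\epsilon\leq1$. For $n_0$ large, $G$ has $n_0$ eigenvalues in $|\mu|<n_0-\frac12$, one in each disc $|\mu+n|<\frac14$ with $n\geq n_0$, and no other.

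For $n\geq n_0$ let $R_n:=\sum_{j\neq n}(\mu_n+j)^{-1}\langle\cdot,e_j\rangle e_j$. Then $\|R_n\|\leq2$ and $R_n\to0$ strongly, so $\|R_nK\|\leq\frac12$ for large $n$. The eigenvalue equation says that $(1-R_nK)F_{\mu_n}$ is a multiple of $e_n$. Thus $b_n:=(1-R_nK)^{-1}e_n$ is a multiple of $F_{\mu_n}$ and $\|b_n-e_n\|\leq4\|Ke_n\|$, which is square summable.
\end{proof}

\begin{Lemma}\label{gen}
Given $\alpha$, and $M$ with $\nu\notin\ZZ$, the pair $(M,c)$ is nondegenerate for all $c$ outside a countable set.
\end{Lemma}

\begin{proof}
Since $F_\mu(1)$ and $F'_\mu(1)$ have no common zero, the resonances are the solutions of $\Theta(\mu)=-h$, with the same multiplicity, where $\Theta(\mu):=\mu+2F_\mu'(1)/F_\mu(1)$ is meromorphic. On a vertical line $\Theta(\mu)=\mu+o(1)$ at infinity \cite[15.12(ii)]{nist}. So $\Theta$ has countably many critical points, and is real at countably many points of each vertical line. Only countably many real $h$ are thus excluded.
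\end{proof}

We write $s_n:=\frac32-\mu_n$. For the gravitational waves the whole sequence can be located.

\begin{Proposition}\label{real}
Let $M=c=0$. For every $\alpha\in]-1,0[$ the resonances are real and simple, and
$$
s_0=0,\qquad n+\tfrac32<s_n<n+2\quad(n\geq1).
$$
In particular $(0,0)$ is nondegenerate. The $s_n$, $n\geq1$, are the zeros of $s\mapsto P_{1/2}^{s-3/2}(-1/\alpha)$. Each of them increases strictly from $n+\frac32$ to $n+2$ as $\alpha$ goes from $-1$ to $0$, and $3-s_1\sim\alpha^2$ as $\alpha\to0$.
\end{Proposition}

\begin{proof}
Here $\nu=\frac32$ and $h=-\nu\coth y_0$. The relation $(x^2-1)(P_\nu^{-\mu})'=\nu xP_\nu^{-\mu}-(\nu-\mu)P_{\nu-1}^{-\mu}$ gives
$$
W(\mu)=(\mu-\tfrac32)W_1(\mu),\qquad W_1(\mu):=e^{\mu y_0}P^{-\mu}_{1/2}(\coth y_0)=\mathbf F\Big(-\frac12,\frac32;1+\mu;\frac\eta{\eta-1}\Big).
$$
Let $g(\lambda):=\sqrt{(1-\lambda)(1-\eta\lambda)}$. For $\Re\mu>\frac12$, Euler's integral and an integration by parts yield
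$$
\sqrt{1-\eta}\;\Gamma(\tfrac32)W_1(\mu)=\frac1{\Gamma(\mu-\frac12)}\int_0^1\lambda^{\mu-\frac32}g\,d\lambda=\frac{-1}{\Gamma(\mu+\frac12)}\int_0^1\lambda^{\mu-\frac12}g'\,d\lambda .
$$
The key point is that $-g'(0)=\frac{1+\eta}2$ and $-g''=\frac{(1-\eta)^2}4(1-\lambda)^{-3/2}(1-\eta\lambda)^{-3/2}$. Consequently $-g'=\sum_{l\geq0}d_l\lambda^l$ with all $d_l>0$, and $\sum d_l/(l+1)=g(0)-g(1)=1$. By analytic continuation,
\begin{equation}\label{Xi}
\sqrt{1-\eta}\;\Gamma(\tfrac32)\,W_1(\tfrac32-s)=\frac{\Xi(s)}{\Gamma(2-s)},\qquad\Xi(s):=\sum_{l\geq0}\frac{d_l}{l+2-s}.
\end{equation}
The poles of $\Xi$ cancel exactly the zeros of $1/\Gamma(2-s)$, so the zeros of (\ref{Xi}) are those of $\Xi$. Now $\Im\Xi(s)$ has the sign of $\Im s$. On the real axis $\Xi>0$ for $s<2$, and on each interval $]n+1,n+2[$, $n\geq1$, the function $\Xi$ goes from $-\infty$ to $+\infty$ with $\Xi'>0$. There is thus one simple zero $s_n$ in each interval, and no other zero.

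With $x=\eta/(\eta-1)<0$ we have
$$
W_1(-n)=\frac{(-\frac12)_n(\frac32)_n}{n!}\,x^nF(n-\tfrac12,n+\tfrac32;n+1;x).
$$
The last factor is positive by Euler's integral, so $W_1(-n)$ has the sign $(-1)^{n+1}$. Since $\Gamma(\frac12-n)$ has the sign $(-1)^n$, we get $\Xi(n+\frac32)<0$, that is $s_n>n+\frac32$.

A nontrivial solution of Legendre's equation has only simple zeros. By the implicit function theorem $ds_n/d\alpha\neq0$. As $\alpha\to-1$ we have $\eta\to0$ and $W_1(\mu)\to1/\Gamma(1+\mu)$ locally uniformly, so $s_n\to n+\frac32$. As $\alpha\to0$ we have $d_0\to1$ and $\sum_{l\geq1}d_l/(l+1)=\frac{1-\eta}2\to0$. Hence $\Xi(s)\to1/(2-s)<0$ for every non-integer $s>2$, and $s_n\to n+2$. Finally $\Xi(s_1)=0$ gives $d_1/(3-s_1)\to1$, and $d_1=(1-\eta)^2/4\sim\alpha^2$.
\end{proof}

\section{The Discrete Kaluza-Klein Tower}

Until Proposition \ref{logs} we assume that $(M,c)$ is nondegenerate. We introduce the Bessel series and the modes
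$$
\jj_\mu(\zeta):=\sum_{j\geq0}\frac{(-\zeta/4)^j}{j!\,(1-\mu)_j},\qquad\Phi_n:=r^{-\mu_n}\frac{F_{\mu_n}(\theta)}{F_{\mu_n}(1)}\,\jj_{\mu_n}(k^2r^2\theta).
$$
The function $I_\mu(\tau):=e^{-\mu\tau}\jj_{-\mu}(k^2e^{-2\tau})$ satisfies $I_\mu''+k^2e^{-2\tau}I_\mu=\mu^2I_\mu$, and $\Phi_n=I_{-\mu_n}(\tau)f_{\mu_n}(y)/f_{\mu_n}(y_0)$. So $\Phi_n$ solves (\ref{ty}), and it is analytic across $\mathcal N$. In terms of $u$, the mode with $k=0$ is
$$
U_n(t,z):=e^{-s_n\tau}w_n(\rho),\qquad w_n(\rho):=\Big(\frac{\sinh\rho_0}{\sinh\rho}\Big)^{\frac32}\frac{P_\nu^{-\mu_n}(\cosh\rho)}{P_\nu^{-\mu_n}(\cosh\rho_0)}.
$$
It is $r^{s_n}$ times an analytic function of $\theta\in[0,1]$. We begin with the low frequencies.

\begin{Lemma}\label{low}
Let $N\geq1$ and $\beta=N-\frac12$. There are $k_0\in]0,1]$ and $C$ with the following property. If $k\leq k_0$ and $\hat v$ is a smooth solution of (\ref{ev}) for $\sigma\geq0$, there are unique numbers $a_n$, $\Re\mu_n>-\beta$, such that $d:=\hat v-\sum a_n\Phi_n$ satisfies
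$$
\sum|a_n|+\sum_{i+j\leq N-1}\sup_{\sigma,\theta}e^{\beta\sigma}|\partial_\sigma^i\partial_\theta^jd|\leq C\|\hat v|_{\sigma=0}\|_{H^N(0,1)}.
$$
\end{Lemma}

\begin{proof}
Normalize the last norm to $1$. Write $\hat v|_{\sigma=0}=\pi_0+g$, where $\pi_0$ is the Taylor polynomial of degree $N-1$ at $\theta=0$. Put $v^\flat:=g(\lambda\theta)$ with $\lambda:=e^{-\sigma}$. Then
$$
e^{\beta\sigma}\|v^\flat(\sigma)\|_{C^{N-1}}\leq C\lambda^{-1/2}\int_0^\lambda|g^{(N)}|.
$$
The right side is bounded by the Cauchy-Schwarz inequality, and is bounded in $L^2(d\sigma)$ by Hardy's inequality. For $N=1$ we also note that $e^{\beta\sigma}\partial_\theta v^\flat(\sigma,1)=\lambda^{1/2}g'(\lambda)$ is bounded in $L^2(d\sigma)$. Since $J$ gains one derivative, $S:=(K+D)v^\flat$ satisfies $\|e^{\beta\sigma}S\|_{L^2(\RR^+;C^N)}\leq C$. The function $w:=\hat v-v^\flat$ solves
\begin{equation}\label{w}
\partial_\sigma w=(G+D)w+S,\qquad w(0)=\pi_0 .
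\end{equation}

We apply (\ref{dich}) with $b=\beta$, and set
\begin{equation}\label{green}
\mathcal GS(\sigma):=\int_0^\sigma e^{(\sigma-\sigma')G}(1-\Pi)S(\sigma')d\sigma'-\int_\sigma^\infty e^{(\sigma-\sigma')G}\Pi S(\sigma')d\sigma' .
\end{equation}
The kernel is $O(e^{-\beta(\sigma-\sigma')-\delta|\sigma-\sigma'|})$. Hence $\mathcal G$ maps both $e^{-\beta\sigma}L^2(\RR^+;C^N)$ and $\mathcal X:=e^{-\beta\sigma}C_b(\RR^+;C^N)$ into $\mathcal X$. For $k_0$ small and $\zeta\in\ker\Pi$, the equation
$$
w^\sharp=e^{\sigma G}\zeta+\mathcal G(Dw^\sharp+S)
$$
has a unique solution, with $\|w^\sharp\|_{\mathcal X}\leq C(1+\|\zeta\|_{C^N})$. It is a mild solution of the differential equation in (\ref{w}).

The map $((a_n),\zeta)\mapsto(\sum a_n\Phi_n+w^\sharp)|_{\sigma=0}$ is affine, with bounded constant term. Its linear part differs by $O(k^2)$ from $\sum a_nF_{\mu_n}/F_{\mu_n}(1)+\zeta$, which is an isomorphism onto $C^N$ by Lemma \ref{spec}. For $k_0$ small it therefore takes the value $\pi_0$ at some bounded $((a_n),\zeta)$. Uniqueness for (\ref{w}) gives $d=v^\flat+w^\sharp$, whence $\|d\|_{C^{N-1}}\leq Ce^{-\beta\sigma}$. The derivatives in $\sigma$ are estimated with (\ref{ev}), since $G$ and $D$ map $C^{j+1}$ to $C^j$. The $a_n$ are unique because $\Phi_n\sim r^{-\mu_n}$ on the brane and the $\mu_n$ are distinct.
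\end{proof}

We can now state the central result of the paper.

\begin{Theorem}\label{main}
Let $(M,c)$ be nondegenerate and $N\geq1$. Each $u\in\mathcal S^N$ has amplitudes $\psi_n\in H^{N+1-\Re s_n}(\RR^3)$, defined for $\Re s_n<N+1$ and independent of $N$, such that
$$
u^{[N]}:=\sum_{\Re s_n+2j\leq N+1}\frac{(t^2-z^2)^j}{4^j\,j!\,(s_n-\frac12)_j}\,U_n(t,z)\,\Delta^j\psi_n(\mathbf x)
$$
has the following properties.

(i) In $\Mb\cap\{r\leq1\}$ and for $|\gamma|\leq N-1$,
\begin{equation}\label{rem}
\|\partial_{t,z}^\gamma(u-u^{[N]})(t,\cdot,z)\|_{L^2(\RR^3)}\leq C|t|^{N+1-|\gamma|}\|u\|_N .
\end{equation}
For each $u$ the left side is $o(|t|^{N+1-|\gamma|})$, uniformly in $z$.

(ii) The map $u\mapsto(\psi_n)$ is bounded from $\mathcal S^N$ onto $\prod_{\Re s_n<N+1}H^{N+1-\Re s_n}(\RR^3)$.

(iii) For any positive function $\epsilon(t)\to0$, there is $u\in\mathcal S^N$ such that $\|u-u^{[N]}\|_{L^2(\RR^3)}$ is not $O(\epsilon(t)|t|^{N+1})$ on the brane.
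\end{Theorem}

The equation commutes with $\langle D_{\mathbf x}\rangle^q$. For smooth solutions the expansion thus holds to all orders in every $H^q$, and so pointwise.

\begin{proof}
By density we may take $u$ smooth. We use Proposition \ref{high} with the $k_0$ of Lemma \ref{low}. Since $k\ell\leq k_0$, the lemma applies to $\hat v(\ell r,\theta)$. With (\ref{h2}) it provides numbers $\hat\psi_n(\xi)$ such that
\begin{equation}\label{amp}
|\hat\psi_n|\leq C\ell^{\beta+\Re\mu_n}\nn,\qquad\Big|\partial^\gamma_{t,z}\Big(\hat v-\sum_{\Re\mu_n>-\beta}\hat\psi_n\Phi_n\Big)\Big|\leq Cr^{\beta-|\gamma|}\nn\quad(r\leq\ell).
\end{equation}
By their uniqueness they do not depend on $N$ or $k_0$. As $\beta+\Re\mu_n=N+1-\Re s_n$, the first inequality gives the boundedness in (ii).

Let $\hat v^{[N]}$ correspond to $u^{[N]}$. It consists of the terms of the series $\hat\psi_n\Phi_n$ with $2j\leq\beta+\Re\mu_n$. By (\ref{amp}), $\partial^\gamma_{t,z}$ of the term of index $(n,j)$ is bounded by
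$$
C_j\,r^{\beta-|\gamma|}(r/\ell)^{2j-\beta-\Re\mu_n}\nn,\qquad\sum_jC_j<\infty .
$$
For $r\leq\ell$ the omitted terms are therefore $O(r^{\beta-|\gamma|}\nn)$. For $\ell\leq r\leq1$ the retained terms are $O(r^{\beta-|\gamma|}\nn)$, and so is $\partial^\gamma_{t,z}\hat v$ by (\ref{h1}). Thus $|\partial^\gamma_{t,z}(\hat v-\hat v^{[N]})|\leq Cr^{\beta-|\gamma|}\nn$ for all $r\leq1$ and all $\xi$. Multiplying by $z^{3/2}$ and using Plancherel's theorem, we get (\ref{rem}). For smooth $u$ the little $o$ follows from (\ref{rem}) at the order $N+1$, and for general $u$ by density.

Conversely, take any $n$ and $\hat\psi\in C_0^\infty(\RR^3)$. Let $\chi$ be a cut-off equal to $1$ on $[0,\frac32]$ and to $0$ on $[2,\infty[$. For each $\xi$ we solve (\ref{TZ}), forwards and backwards, with the data $\hat\psi(\xi)\chi(Z/\ell)(\Phi_n,\partial_T\Phi_n)$ at $T=-\ell$. On their support $-\frac13\leq\theta\leq1$, so these data are smooth, and they are compatible to all orders. By finite speed of propagation $\hat v=\hat\psi\Phi_n$ in $\Mb\cap\{r\leq\ell\}$. By scaling $\nn(-\ell)\leq C\ell^{-\beta-\Re\mu_n}|\hat\psi|$. So (\ref{h1}) shows that we have built a smooth solution with $\psi_n=\psi$, with all other amplitudes zero, and with
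\begin{equation}\label{inv}
\|u\|_N\leq C\|\psi\|_{H^{N+1-\Re s_n}} .
\end{equation}
This gives a bounded right inverse and proves (ii).

For (iii), choose $n$ with $\Re s_n>N+1$, so that the solution just built has $u^{[N]}=0$. Given $r\leq1$, take $\hat\psi$ supported in $\delta_0\leq kr\leq2\delta_0$, where $\delta_0\leq k_0/2$ is so small that $|\jj_{\mu_n}(k^2r^2)|\geq\frac12$ there. Then $r\leq\ell$, and at the point $r$ of the brane (\ref{inv}) gives
$$
\|u\|_{L^2}\geq\tfrac12r^{\Re s_n}\|\psi\|_{L^2}\geq C^{-1}r^{N+1}\|u\|_N .
$$
We conclude with the Banach-Steinhaus theorem.
\end{proof}

For localized data the expansion becomes an identity, as soon as the ray issued from the far end of the support has been reflected by the brane.

\begin{Theorem}\label{tower}
Let $(M,c)$ be nondegenerate and let $u$ be localized, with data supported in $y\leq y_1$. Then for every $n$ and $\xi$,
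\begin{equation}\label{form}
\hat\psi_n(\xi)=\frac1{W'(\mu_n)}\int_{y_0}^\infty\big(I_{\mu_n}\partial_\tau\hat v-I_{\mu_n}'\hat v\big)\big|_{\tau=\tau_*}f_{\mu_n}(y)\,dy ,
\end{equation}
and $\psi_n\neq0$ for all data outside a closed hyperplane. In the part of $\Mb$ where $r\leq r_1:=e^{-\tau_*-y_1+y_0}$, that is $\tau\geq\tau_*+y+y_1-2y_0$, we have
\begin{equation}\label{sum}
\hat u=\sum_{n\geq0}\hat\psi_n(\xi)\,\jj_{\mu_n}\big(|\xi|^2(t^2-z^2)\big)\,U_n(t,z).
\end{equation}
The series converges absolutely, and locally uniformly in $(t,z,\xi)$.
\end{Theorem}

The $n$-th term is $w_n(\rho)$ times a Klein-Gordon field on the brane with squared mass $s_n(3-s_n)$. We do not claim convergence after integration over all $\xi$.

\begin{proof}
Let $\Omega(\mu)$ be the integral in (\ref{form}) with $\mu$ in place of $\mu_n$. It is holomorphic outside the negative integers. The function $I_\mu f_\mu$ solves the differential equation in (\ref{ty}), while $\hat v(\tau,\cdot)$ has bounded support and grows at most exponentially. For $\Re\mu$ large, Green's formula gives
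\begin{equation}\label{Om}
\Omega(\mu)=W(\mu)\int_{\tau_*}^\infty\hat v(\tau,y_0)I_\mu(\tau)\,d\tau .
\end{equation}
By (\ref{amp}), $\hat v(\tau,y_0)=\sum_l\hat\psi_lI_{-\mu_l}+O(e^{-\beta\tau})$, with $\beta$ as large as we wish. The remainder contributes to the integral a function holomorphic in $\Re\mu>-\beta$, off the negative integers. The equation of $I_\mu$ gives
$$
\int_{\tau_*}^\infty I_{-\mu_l}I_\mu\,d\tau=\frac{(I_{-\mu_l}'I_\mu-I_{-\mu_l}I_\mu')(\tau_*)}{\mu^2-\mu_l^2}.
$$
The Wronskian equals $0$ at $\mu=-\mu_l$ and $2\mu_l$ at $\mu=\mu_l$. So the continuation of the integral in (\ref{Om}) has at most a simple pole at $\mu_n$, with residue $\hat\psi_n$. This is (\ref{form}). The right side of (\ref{form}) is continuous in $\xi$, and at $\xi=0$ it is a nonzero continuous linear form of the data.

Next we show that $\hat v|_{r=r_1}\in\mathcal H$. Let $r_2:=e^{-\tau_*+y_1-y_0}$. By finite speed of propagation $\hat v=0$ for $r\geq r_2$, $p\leq r_1$. For $r_1\leq r\leq r_2$ and $0\leq p\leq r_1$ we thus have
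$$
\hat v(r,p)=\hat v(r,r_1)-\frac14\int_r^{r_2}\!\!\int_p^{r_1}(k^2+Az^{-2})\hat v\,dp'dr',\qquad 2z=e^{y_0}r'-e^{-y_0}p'.
$$
For complex $p'$ with $|p'|<e^{y_0}r_1$ we have $2|z|\geq(e^{y_0}-1)r_1$. This Volterra equation in $r$ can therefore be solved by iteration in the bounded holomorphic functions on that disc. By uniqueness the solution extends $\hat v$. Hence $\hat v|_{r=r_1}$ is bounded in $\mathcal H$, locally uniformly in $\xi$.

Consider the multiples $\Psi_n:=(r/r_1)^{-\mu_n}b_n(\theta)\jj_{\mu_n}(k^2r^2\theta)$ of the $\Phi_n$. Since $\jj_{\mu_n}=1+O(1/n)$ on bounded sets, Lemma \ref{spec}(iii) gives
$$
\|(r/r_1)^{\mu_n}\Psi_n-e_n\|_{\mathcal H}\leq\delta_n,\qquad\sum\delta_n^2<\infty,
$$
uniformly for $r\leq r_1$ and $k$ bounded. The norms $\|e_n\|_{C^1[0,1]}$ are square summable too. So for any square summable $(\lambda_n)$, the series $\sum\lambda_n\Psi_n$ converges absolutely in $C^1[0,1]$, locally uniformly for $0<r\leq r_1$, to a mild solution of (\ref{ev}).

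The operator $\mathcal T:\sum\lambda_ne_n\mapsto\sum\lambda_n\Psi_n|_{r=r_1}$ on $\mathcal H$ is the identity plus a Hilbert-Schmidt operator. If $\sum\lambda_n\Psi_n$ vanishes at $r=r_1$, it vanishes for $r\leq r_1$ by uniqueness. Letting $r\to0$ on the brane, where $b_n(1)\neq0$ and the exponents are distinct, we find that all $\lambda_n$ are zero. By the Fredholm alternative $\mathcal T$ is invertible. It is norm continuous in $k$, so its inverse is locally bounded. Therefore $\hat v=\sum\lambda_n\Psi_n$ at $r=r_1$, and then for $r\leq r_1$, with $(\lambda_n)$ locally bounded in $\xi$ in the square norm. Comparison with (\ref{amp}) as $r\to0$ gives $\lambda_n\Psi_n=\hat\psi_n\Phi_n$, which is (\ref{sum}).
\end{proof}

Without the nondegeneracy assumption we have the following weaker statement.

\begin{Proposition}\label{logs}
Let $M\geq0$ and $c\in\RR$ be arbitrary, and let $u$ be a smooth solution. For every $N$, the function $u$ is a finite sum of terms $r^{\frac32-\mu+2j}(\log r)^la_{\mu jl}(\theta,\mathbf x)$, where $W(\mu)=0$ and $j,l\in\NN$, up to a remainder that is $O(|t|^N)$ in every $H^q(\RR^3)$, uniformly in $\Mb$.
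\end{Proposition}

\begin{proof}
Let $Y_q:=L^2(\langle\xi\rangle^{2q}d\xi;C^N[0,1])$. We use Proposition \ref{high}, at all orders, for $r\geq\ell$, and Gronwall's lemma in (\ref{ev}) for $r\leq\ell$. This gives $\hat v=O(e^{-b\sigma})$ in every $Y_q$, for some $b\leq0$ independent of $q$.

Suppose that, in every $Y_q$, $\hat v$ is a finite sum of terms $e^{(\mu-2j)\sigma}\times$(polynomial in $\sigma$) up to $O(e^{-b\sigma})$, with $b<N-1$. Choose $b'\in[b+1,\min(b+2,N)[$ different from all the numbers $2j-\Re\mu$. Then $D\hat v$ has the same form up to $O(e^{-b'\sigma})$, with exponents of real part greater than $-b'$. The resolvent of $G$ is meromorphic in $\Re\mu>-N$. So for each explicit term $S$ of $D\hat v$, the equation $\partial_\sigma w=Gw+S$ has a solution of the same type. To the remainder we apply (\ref{green}), with $\Pi$ associated with $b'$. What is left solves $\partial_\sigma w=Gw$, and (\ref{dich}) expands it up to $O(e^{-b'\sigma})$. After finitely many steps we reach $b\geq N-1$, and we multiply by $z^{3/2}$.
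\end{proof}

\section{Gravitational Waves}

From now on $M=c=0$. We first keep the hypotheses of (\ref{old}) and find the rate.

\begin{Theorem}\label{finite}
There is $C=C(\alpha,\tau_*)$ such that every finite energy solution satisfies, for $\tau\geq\tau_*$,
$$
\|(u-u_\varphi)(\tau)\|_{X^1}+\|\partial_\tau u(\tau)\|_{X^0}\leq Ce^{-\tau}\big(\|u_0\|_{X^1}+\|u_1\|_{X^0}\big).
$$
For each solution the left side is $o(e^{-\tau})$. For any positive function $\epsilon(\tau)\to0$ there is a solution for which it is not $O(\epsilon(\tau)e^{-\tau})$.
\end{Theorem}

\begin{proof}
We use the spectral representation of \cite[Proposition 4.2, Corollary 4.3, Theorem 4.4]{B}. After a Fourier transform in $\mathbf x$, it identifies $u-u_\varphi$ with a function $f(\tau,\xi,m)$, $m>\frac32$, such that
$$
f''+3f'+(k^2e^{-2\tau}+m^2)f=0,
$$
$$
\|u-u_\varphi\|_{X^1}^2\asymp\iint(k^2+m^2)|f|^2d\xi\,dm,\qquad\|\partial_\tau(u-u_\varphi)\|_{X^0}^2=\iint|f'|^2d\xi\,dm .
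$$
The data of $f$ are arbitrary, provided that $\mathcal E_*:=((k^2+m^2)|f|^2+|f'|^2)|_{\tau=\tau_*}$ is integrable. With $T=-e^{-\tau}$, the function $\zeta:=e^\tau f$ solves
$$
\zeta_{TT}+\Omega^2\zeta=0,\qquad\Omega^2:=k^2+(m^2-2)T^{-2}.
$$
As $m^2>\frac94$, $\Omega^2$ is increasing and is initially comparable to $k^2+m^2$. Sonin's function $|\zeta|^2+\Omega^{-2}|\zeta_T|^2$ has derivative $(\Omega^{-2})_T|\zeta_T|^2\leq0$. Hence $(k^2+m^2)|f|^2\leq Ce^{-2\tau}\mathcal E_*$.

As in \cite[Section 3]{B}, the energy $|g'|^2+(k^2e^{-2\tau}+m^2-\frac94)|g|^2$ of $g:=e^{3\tau/2}f$ decreases. So $|f|+|f'|\leq C(1+\tau-\tau_*)e^{-3\tau/2}\mathcal E_*^{1/2}$. Moreover $e^{2\tau}\partial_\tau\varphi$ is bounded in $L^2$ by the $H^1\times L^2$ norm of its data \cite[Theorem 3.1 and its proof]{B}. The estimate follows, and the little $o$ follows by dominated convergence.

Now fix $\tau$, take $2\leq m\leq3$, and impose $\zeta=1$, $\zeta_T=ik$ at $T_*=-e^{-\tau_*}$. Then $\mathcal E_*\asymp k^2$, and $\zeta(T)=e^{ik(T-T_*)}+O(1/k)$ as $k\to\infty$. So the map $(u_0,u_1)\mapsto(u-u_\varphi)(\tau)\in X^1$ has norm at least $C^{-1}e^{-\tau}$, with $C$ independent of $\tau$. The Banach-Steinhaus theorem ends the proof.
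\end{proof}

The slow rate $e^{-\tau}$ is due to data of low regularity, measured over the whole bulk. For regular solutions the behaviour near the brane is dictated by the first resonance.

\begin{Theorem}\label{grav}
For every $\alpha\in]-1,0[$, Theorems \ref{main} and \ref{tower} hold with the real exponents of Proposition \ref{real}, and $U_0=1$. In particular each $u\in\mathcal S^2$ satisfies, uniformly in $\Mb$,
\begin{equation}\label{two}
\Big\|u-\phi+\tfrac12(t^2-z^2)\Delta\phi-U_1\psi_1\Big\|_{L^2(\RR^3)}=o(|t|^3),\qquad\phi:=\psi_0\in H^3,\quad\psi_1\in H^{3-s_1}.
\end{equation}
If $u$ is localized and $u_\varphi$ is its graviton, then $\phi=\lim_{\tau\to\infty}\varphi(\tau)$ and, for every $q$,
\begin{equation}\label{sharp}
\|u-u_\varphi-U_1\psi_1\|_{H^q(\RR^3)}=O(|t|^3)\quad\text{uniformly in }\Mb .
\end{equation}
Hence $e^{s_1\tau}(u-u_\varphi)|_{\mathcal B}\to\psi_1$ in every $H^q$. For data outside a closed hyperplane we have $\psi_1\neq0$, and then no massless field on the brane approximates $u|_{\mathcal B}$ in $L^2(\RR^3)$ up to $o(e^{-s_1\tau})$.
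\end{Theorem}

A massless field on the brane has two free asymptotic coefficients, those of $1$ and of $e^{-3\tau}$. The second power never occurs in (\ref{intro}). Its place is taken by the slower $e^{-s_1\tau}$, which tends to it in the limit of small curvature $\alpha\to0$.

\begin{proof}
Proposition \ref{real} gives the nondegeneracy. The constant function solves the problem, so $U_0=1$. Since $s_1<3<s_2$, the estimate (\ref{two}) is Theorem \ref{main} with $N=2$.

Put $R:=e^{-\tau}\leq|t|$. Every solution of $(\partial_\tau^2+3\partial_\tau-e^{-2\tau}\Delta)\varphi=0$ has the form
\begin{equation}\label{free}
\hat\varphi=\hat\phi_1(\xi)(\cos kR+kR\sin kR)+\hat\phi_2(\xi)\,k^{-3}(\sin kR-kR\cos kR).
\end{equation}
The coefficients are obtained from the data by multipliers of polynomial growth. For the graviton of a localized solution, $\phi_1$ and $\phi_2$ thus belong to every $H^q$, and $\varphi=\phi_1-\frac12R^2\Delta\phi_1+O(R^3)$ in $H^q$. Theorem \ref{finite}, restricted to $\rho_0/2<\rho<\rho_0$, shows that $\phi_1=\phi$. Then (\ref{sharp}) follows from (\ref{two}) applied to $\langle D_{\mathbf x}\rangle^qu$. The genericity of $\psi_1\neq0$ is part of Theorem \ref{tower}.

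Finally, suppose that some field (\ref{free}) approximates $u|_{\mathcal B}$ up to $o(R^{s_1})$ in $L^2$. Along a sequence $R\to0$, for almost all $\xi$, we then have
$$
(\hat\phi-\hat\phi_1)(1+\tfrac12k^2R^2)+\hat\psi_1R^{s_1}=o(R^{s_1}).
$$
This forces $\phi_1=\phi$ and $\psi_1=0$.
\end{proof}

We close with the energy on the slices of constant $t$,
$$
E(t):=\int_{\alpha t}^\infty\!\!\int_{\RR^3}|\nabla_{t,\mathbf x,z}u|^2z^{-3}d\mathbf x\,dz .
$$
For a localized solution with $\phi\neq0$, it is shown in \cite[Theorem 5.3]{B} that $E(t)\gtrsim t^{-2}$.

\begin{Corollary}
For every localized solution there is a constant $E_0$ such that
$$
E(t)=\frac{\|\nabla\phi\|_{L^2}^2}{2\alpha^2t^2}+E_0+O(|t|^{s_1-2}),\qquad t\to0^- .
$$
In particular the energy blows up if and only if $\phi\neq0$.
\end{Corollary}

\begin{proof}
Let $g(t):=u(t,\cdot,\alpha t)$. On the brane $u_z=-\alpha u_t$, so $g'=(1-\alpha^2)u_t$. The local conservation of the energy gives
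$$
E'(t)=\frac1{\alpha^2|t|^3}\Big(\|\nabla g\|_{L^2}^2-\frac{\|g'\|_{L^2}^2}{1-\alpha^2}\Big).
$$
By Theorem \ref{main} we have, in every $H^q$,
$$
g=\phi-\tfrac12(1-\alpha^2)t^2\Delta\phi+O(|t|^{s_1}),\qquad g'=-(1-\alpha^2)t\Delta\phi+O(|t|^{s_1-1}).
$$
The two terms $(1-\alpha^2)t^2\|\Delta\phi\|^2$ cancel, so $E'=\alpha^{-2}|t|^{-3}\|\nabla\phi\|^2+O(|t|^{s_1-3})$. Since $s_1>2$, an integration gives the result.
\end{proof}

\end{document}
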